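\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{conventions}{Conventions}

\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\A{\mathbb A}
\newcommand\cO{\mathcal O}
\newcommand\cH{\mathcal H}
\newcommand\cA{\mathcal A}
\newcommand\mm{\mathfrak m}
\newcommand\nn{\mathbf n}

\begin{document}

\title{On Abel's hyperelliptic curves in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider, over the integers, the moduli stack of hyperelliptic curves of
genus $g$ whose polynomial Pell equation has a solution of degree $n$. We
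determine its irreducible components, their multiplicities and its connected
components over every algebraically closed field.

In particular the number of irreducible components does not depend on the
characteristic, even when the characteristic is $2$ or divides $n$.
\end{abstract}

The equation $P^2-RQ^2=1$, with $R$ a square free polynomial of degree $2g+2$,
goes back to Abel \cite{Ab26}. It has a solution with $\deg P=n$ when $n$ kills
the difference $\delta$ of the two points at infinity of the curve $y^2=R(x)$.
Ekedahl \cite{Ek02} constructed the moduli stack $\cH_g^n$ of these curves over
$\Z[1/2]$. He proved that in characteristic $0$ it is smooth of dimension $g$,
and he identified its components with certain classes of tuples of
permutations. Bogatyr\"ev and Gendron \cite{BG23} later made the count explicit.
Over $\mathbb C$, and for $g\ge1$, they showed that the components of the locus
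$\cA_g^n$ where $\delta$ has order exactly $n$ are indexed by
\[
\Sigma(g,n):=\{a\in\Z : 1\le a\le g+1,\quad a\equiv n \bmod 2,\quad 2g+2-a\le n\}.
\]
Their invariant is equivalent to the signature used by Lang and Tyomkin
\cite{LT20} to separate components of some Severi varieties.

Both classifications are topological. As Ekedahl points out, nothing changes
when the characteristic $p$ is large enough, but the usual way of carrying such
results over (cf.\ \cite{Fu69}) needs $p>n$. For smaller $p$ the polynomial $P$
can be wildly ramified or inseparable. As far as we know, the only positive
genus that has been settled for all $p$ is $g=1$, where the question is the
irreducibility of modular curves and Igusa curves \cite{Ig68,KM85}.

In this article we treat all $g$, $n$ and $p$. The irreducible components of
$\cH_g^n$ turn out to be indexed in every characteristic by the pairs $(m,a)$
with $m\mid n$ and $a\in\Sigma(g,m)$ (Theorem \ref{irreducible}). Over
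$\Z[1/2]$ the stack $\cA_g^n$ is a disjoint union of $|\Sigma(g,n)|$ smooth
stacks with geometrically irreducible fibres (Corollary \ref{integral}). What
does depend on the characteristic is the multiplicity of a component and the way
in which the components are joined, and we determine the multiplicities and the
connected components (Theorems \ref{irreducible} and \ref{connected}). In
characteristic $2$, for instance, $\cA_g^n$ is connected, and it is in general
not reduced.

We begin by writing Pell's equation in a form that makes sense over $\Z$ and has
a variable right hand side $c$. Its solutions form a cone, so that every
component reaches $c=0$, where the curve breaks into two lines meeting in $g+1$
nodes. We find equations for the cone near such a curve; they are an elementary
version of the periods of a Mumford curve (cf.\ \cite{MD73}). After some
infinitesimal calculations and a look at genus $1$, we let two nodes collide.
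This makes a modular curve appear in the boundary, and by travelling along it we
pass from one degeneration of a component to another. We arrive at a
degeneration that belongs to only one component. The plan of moving between
degenerations instead of using monodromy is in the spirit of the work of Christ,
He and Tyomkin on the Severi problem \cite{CHT23}. The only classification that
we use is the one in genus $1$; in particular we do not rely on \cite{BG23}.

\begin{conventions}
Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$, and
$n\ge g+1\ge2$. (For $n\le g$ there are no solutions.)

Local rings are noetherian. For a local ring $(\cO,\mm)$ the sign $\equiv$ means
congruence modulo $\mm$, coefficient by coefficient in the case of series. We
abbreviate `discrete valuation ring' to DVR. A local domain that is not a field
is dominated by a DVR of its fraction field, and if it is normal it is the
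intersection of those (cf.\ \cite[II, 7.1.7]{EGA}). The rings that we normalise
or complete are excellent, and we use the standard properties of such rings
\cite[IV, 7.8.3]{EGA} without comment.

For $p>0$ a proper nodal curve is \emph{ordinary} if the Frobenius map on
$H^1(\cO)$ has non-zero determinant. This holds precisely when it holds for the
normalisation.
\end{conventions}

\section{Preliminaries}

In an algebra with a generator $y$ and the relation $y^2-hy+r=0$, a bar denotes
the involution $y\mapsto h-y$. The equation $f\bar f=c$ for $f=\alpha+\beta y$
reads
\begin{equation}\label{pell}
\alpha^2+\alpha\beta h+\beta^2r=c.
\end{equation}

\begin{lemma}\label{prep}
Let $\cO$ be a complete local ring, $I\subseteq\mm$ an ideal and
$A=\cO[[x]][y]/(y^2-hy+r)$, where $r\in I[[x]]$ and the reduction of $h$ has
order $l\ge1$.

(i) There is a generator $u=(y-\gamma)/\eta$, with $\gamma\in I[[x]]$ and
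$\eta\in\cO[[x]]^\times$, such that $u+\bar u$ is a Weierstrass polynomial of
degree $l$ and $u\bar u$ is a polynomial of degree $<l$ with coefficients in
$I$. Its construction commutes with local homomorphisms.

(ii) Let $l=1$ and write $u+\bar u=x-\xi$ and $u\bar u=t$, so that
$A=\cO[[u,\bar u]]/(u\bar u-t)$. If $h(0)=0$ then $t-r(0)/h'(0)^2\in I^2$. If
$\cO$ is a domain, then every generator of $A$ with trace $x-\xi'$ and norm
$t'$, where $\xi',t'\in\mm$, has $t'=t$.
\end{lemma}
\begin{proof}
Dividing $y$ by a unit we make $h$ a Weierstrass polynomial. Write
$r=h\gamma+r_1$ with $\deg r_1<l$, and suppose that $\gamma\in I^j[[x]]$. Then
$y-\gamma$ has trace $h-2\gamma$ and norm $r_1+\gamma^2$. Division by a unit
congruent to $1$ modulo $I^j$ makes the trace a Weierstrass polynomial again,
and the norm is then congruent to $r_1$ modulo $I^{j+1}$. So the process
converges, which gives (i) and the congruence in (ii).

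Let $\eta u+\gamma$ be another generator as in (ii). Its discriminant is
$(x-\xi')^2-4t'=\eta^2((x-\xi)^2-4t)$, and the uniqueness of Weierstrass
preparation gives $\eta^2=1$. If $2\ne0$ we are done. If $2=0$ then $\eta=1$ and
$t'=t+(x-\xi)\gamma+\gamma^2$. The coefficient of $x-\xi$ shows that
$\gamma(\xi)=0$, and hence $t'=t$.
\end{proof}

We call $t$ the \emph{parameter} of the node.

\begin{lemma}\label{node}
Let $A$ be as in Lemma \ref{prep}(ii).

(i) Suppose that $\cO$ is a domain containing a field. If $\epsilon\in A^\times$
and $\epsilon\bar\epsilon\in\cO$, then $\epsilon\bar\epsilon=s^2$ for a unique
$s\in\cO$ with the same image as $\epsilon$ in the residue field.

(ii) Suppose that $\cO$ is a DVR. Let $f\in A$ satisfy
$f\bar f=c\in\cO\setminus\{0\}$ and vanish to order $j$, $0<j<\infty$, on the
branch $\bar u=0$ of the closed fibre. Then $t\ne0$ and $f=u^j\epsilon$ with
$\epsilon\in A^\times$. In particular $c/t^j$ is a unit.
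\end{lemma}
\begin{proof}
If $2\neq0$ the first part is Hensel's lemma. Otherwise put $z=x-\xi$ and
$\epsilon=\phi(z)+\psi(z)u$, so that
$\epsilon\bar\epsilon=\phi^2+z\phi\psi+t\psi^2$. The coefficient of $z$ shows
that $\psi(0)=0$, and we take $s=\phi(0)$.

For the second part, if $t=0$ the image of $f$ in the factorial ring $\cO[[u]]$
divides $c$. It is then a unit times a constant, which contradicts $0<j<\infty$.
So $t\ne0$ and $A$ is normal. The divisors of $f$ and of $u$ are both multiples
of the branch $u=0$ of the closed fibre. Hence $f/u^j$ or its inverse lies in
$A$, and it is a unit because it restricts to a unit on the other branch.
\end{proof}

\begin{lemma}\label{limit}
Let $\cO$ be a complete DVR. Let $h,r,\alpha,\beta\in\cO[[x]]$ have coefficients
tending to $0$ and satisfy \eqref{pell} with $0\ne c\in\mm$. Suppose that the
reductions satisfy $\beta\ne0$, $\deg r<\deg h$ and $\deg\alpha<\deg\beta h$.
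Then $r\equiv\alpha\equiv0$, and every root of the reduction of $\beta$ is a
root of the reduction of $h$.
\end{lemma}
\begin{proof}
Modulo $\mm$ the function $y_1=-\alpha/\beta$ satisfies $y_1(h-y_1)=r$. It is
therefore a polynomial, of degree $<\deg h$, and it must vanish as
$\deg r<\deg h$. After extending $\cO$, let $x_0\in\cO$ be such that $h(x_0)$ is
a unit. The factorial ring $\cO[[x-x_0]]$ contains a root $y\equiv h$ of
$y^2-hy+r$. The element $\alpha+\beta y$ divides $c$ and has the non-zero
reduction $\beta h$. So it is a unit, and so is $\beta(x_0)$.
\end{proof}

\section{Abel curves}

\begin{definition}
An \emph{Abel curve of genus $g$ and order $n$} over a scheme $S$ consists of
\begin{itemize}
\item a finite flat double cover $C\to L$ of smooth proper $S$-curves of genus
$g$ and $0$, and
\item disjoint sections $\infty_1,\infty_2$ of $C$ whose sum is the inverse
image of a section of $L$,
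\end{itemize}
such that the section $\delta=[\infty_1-\infty_2]$ of the Jacobian is killed by
$n$. It is \emph{primitive} if $\delta$ has order exactly $n$ in every fibre. We
denote by $\cH_g^n$ the stack over $\Z$ of Abel curves and by $\cA_g^n$ the open
substack of primitive ones.
\end{definition}

Over $\Z[1/2]$ this is the stack of \cite{Ek02}, by the description through the
Jacobian given in \S3 of that paper.

Let $B=\A^{2g+2}_\Z$ be the space of pairs $(h,r)$ of polynomials with $h$ monic
of degree $g+1$ and $r=\sum_{j\le g}r_jx^j$. It carries the double cover $C$ of
$\mathbb P^1$, of arithmetic genus $g$, given by
\[
y^2-hy+r=0.
\]
The function $y/x^{g+1}$ takes the values $1$ and $0$ at the two sections
$\infty_1$ and $\infty_2$ over $x=\infty$. When $2$ is invertible the pair
$(h,r)$ is equivalent to the monic polynomial $R=h^2-4r$. Given an Abel curve,
the coordinates $x$ on $L$ with pole at the given section form a torsor under
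the affine group. Once $x$ is chosen there is a unique equation of the above
form: a generator $y$ with poles of order $\le g+1$ is unique up to scaling and
adding a polynomial of degree $\le g+1$, and we require that $y$ vanish at
$\infty_2$ and that $y/x^{g+1}=1$ at $\infty_1$.

Consider the space $\A^{2n+1}_\Z$ of tuples $(h,r,\alpha,\beta,c)$ with
$(h,r)\in B$, $\beta$ monic of degree $n-g-1$, $\deg\alpha\le n-g-2$ and $c$ a
constant. A \emph{solution} is a tuple satisfying \eqref{pell}. We let $V=V_g^n$
be the scheme of solutions with $c$ invertible, and put
\[
f=\alpha+\beta y,\qquad P=f+\bar f.
\]
At $\infty_1$ we have $y=h+O(1/x)$ and $\bar y=O(1/x)$. Hence the formulas
\begin{equation}\label{recover}
\beta=(f-\bar f)/(y-\bar y),\qquad \alpha=\bar f-\beta\bar y
\end{equation}
show that a point of $V$ over $(h,r)$, with values in any ring, is the same
thing as a function $f$ with divisor $n\infty_2-n\infty_1$ and $f/x^n=1$ at
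$\infty_1$. Such a function is unique. Over the locus of smooth curves, $V$ is
therefore the closed subscheme $n\delta=0$ of $B$, and this part $V^{sm}$ of $V$
is a torsor over $\cH_g^n$ under the affine group. That group is smooth with
connected fibres, so all our questions may be studied on $V^{sm}$.

Let $X=X_g^n$ be the closure of $V_k$ in $\A_k^{2n+1}$, with its reduced
structure. For a sequence $\nn=(n_0,\dots,n_g)$ of positive integers with sum
$n$, let $\Delta_\nn$ be the set of tuples of the form
\[
r=\alpha=c=0,\qquad h=\prod_i(x-x_i),\qquad \beta h=\prod_i(x-x_i)^{n_i}.
\]
It is closed and irreducible of dimension $g+1$ and does not depend on the order
of the $n_i$. A point with distinct $x_i$ lies on only one of these sets.

\begin{proposition}\label{finite}
(i) For every irreducible component $Z$ of $X$ the map
$(h,c)\colon Z\to\A^{g+2}$ is finite and surjective, and $Z\cap\{c=0\}$ is a
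non-empty union of sets $\Delta_\nn$.

(ii) $V$ and $\cH_g^n$ are flat local complete intersections over $\Z$, of
relative dimension $g+2$ and $g$ respectively.
\end{proposition}
\begin{proof}
By Lemma \ref{limit} every point of $X$ with $c=0$ lies on some $\Delta_\nn$. In
particular only the origin lies over $(h,c)=(x^{g+1},0)$. Now \eqref{pell} is
homogeneous if $x,h,r,\alpha,\beta,c$ have the weights
$1,g+1,2g+2,n,n-g-1,2n$, and then all coordinates of $\A^{2n+1}$ have positive
weight. So $(h,c)$ is finite on $X$. On the other hand \eqref{pell} amounts to
$2n-g-1$ equations, so that $\dim Z\ge g+2$. Thus $\dim Z=g+2$ and
$Z\cap\{c=0\}$ has pure dimension $g+1$, which gives (i). As all fibres of $V$
have the expected dimension we also get (ii).
\end{proof}

The $\nn$ with $\Delta_\nn\subset Z$ will be called the \emph{types} of $Z$.

\section{Equations at the boundary}

Let $\cO$ be a complete local ring with residue field $\kappa$. Let
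$(h,r)\in B(\cO)$ be such that $r\equiv0$ and $h=\prod_i(x-x_i)$ with the $x_i$
distinct in $\kappa$. Lemma \ref{prep} gives a generator $u_i$ and a parameter
$t_i$ for each of the rings $A_i=\cO[[x-x_i]][y]$. If $\cO$ is the power series
ring $\kappa[[r_0,\dots,r_g]]$, then the $t_i$ form a regular system of
parameters, by the congruence in that lemma.

Let $U$ and $U_i$ be the $\mm$-adic completions of $\cO[x,1/h]$ and
$\cO((x-x_i))$. The ring $U$ contains a unique root $y\equiv h$ of $y^2-hy+r$,
and through this root $A_i$ maps to $U_i$. Let $U^-\subset U$ be the closed span
of the $(x-x_i)^{-j}$ with $j\ge1$. It is a direct summand, it is closed under
multiplication, and it contains $\bar y=r/h+\bar y^2/h$.

\begin{proposition}\label{periods}
For each $\nn$ there are unique elements $F\in(1+\mm U^-)\prod_i(x-x_i)^{n_i}$
and $\epsilon_i\in A_i^\times$ such that, for all $i$,
\[
F=u_i^{n_i}\epsilon_i\ \text{ in }U_i\qquad\text{and}\qquad
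\epsilon_i\bar\epsilon_i\in\cO.
\]
\end{proposition}
\begin{proof}
Put $z=x-x_i$. An element of $A_i/\mm A_i$ is a pair $(\eta^+,\eta^-)$ of series
in $\kappa[[z]]$ with the same constant term. The involution interchanges them,
the map to $U_i/\mm U_i$ picks out $\eta^+$, and $u_i=(z,0)$. Modulo $\mm$ the
only solution is therefore $\epsilon_i=(\phi,\phi(0)^2/\phi)$, where
$\phi(z)=\prod_{l\ne i}(z+x_i-x_l)^{n_l}$.

Given a solution modulo $\mm^j$, we lift it arbitrarily and then correct $F$ and
the $\epsilon_i$ by factors $1+\psi$ and $1+\eta_i$ congruent to $1$ modulo
$\mm^j$. There is exactly one correction that works modulo $\mm^{j+1}$, provided
that the map
\begin{gather*}
U^-/\mm U^-\oplus\bigoplus_iA_i/\mm A_i\longrightarrow
\bigoplus_i\bigl(\kappa((z))\oplus\kappa[[z]]/\kappa\bigr),\\
(\psi,(\eta_i))\longmapsto(\psi-\eta_i^+,\ \eta_i^++\eta_i^-)_i,
\end{gather*}
is bijective. It is: the polar parts of the first entries determine $\psi$,
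their regular parts then determine the $\eta_i^+$, and the second entries
determine the $\eta_i^-$.
\end{proof}

We put $c_i=c_i(\nn):=t_i^{n_i}\epsilon_i\bar\epsilon_i$. By uniqueness these
elements commute with local homomorphisms, and $c_i(d\nn)=c_i(\nn)^d$. If $\cO$
is a domain containing a field, Lemma \ref{node}(i) gives
\begin{equation}\label{leading}
c_i=t_i^{n_i}s_i^2,\qquad s_i\equiv\prod_{l\ne i}(x_i-x_l)^{n_l}.
\end{equation}
For even $n_i$ we then put $\sigma_i:=t_i^{n_i/2}s_i$, a square root of $c_i$.

By a \emph{degeneration of type $\nn$} we mean a solution over a complete DVR,
with $c\ne0$ and $(h,r)$ as above, whose reduction is the point of $\Delta_\nn$
given by the $x_i$.

\begin{proposition}\label{criterion}
(i) If $c_0=\dots=c_g$, then there is a solution over $\cO$ with $f=F$ and
$c=c_0$, and its reduction lies in $\Delta_\nn$.

(ii) For a degeneration of type $\nn$ we have $f=F$ and $c=c_0=\dots=c_g$. Its
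generic fibre is a smooth curve.

(iii) If a degeneration of type $\nn$ in $X_g^n$ has $(n/d)\delta=0$ on its
generic fibre, then $d$ divides all $n_i$ and $f=f_1^d$ for a degeneration $f_1$
of type $\nn/d$.
\end{proposition}
\begin{proof}
For (i) define $\alpha,\beta\in U$ by \eqref{recover}, with $F$ and $c_0/F$ in
place of $f$ and $\bar f$. In $U_i$ these two elements are the images of
$u_i^{n_i}\epsilon_i$ and its conjugate, so $\alpha$ and $\beta$ lie in
$\cO[[x-x_i]]$ for every $i$. Hence they are polynomials modulo each power of
$\mm$, and the expansion at infinity shows that they have the required degrees
and that $\beta$ is monic.

For a degeneration, the image of $f$ in $U$ has the form required of $F$ because
$y-h\in U^-$. Thus (ii) follows from Lemma \ref{node}(ii) and uniqueness; the
generic fibre is smooth since all $t_i\ne0$. In (iii) we have $f=f_1^d$ over the
fraction field, and $f_1$ is integral by the finiteness in Proposition
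\ref{finite}. The type is read off from the restriction of $f$ to the component
$y=h$ of the closed fibre, so that $f_1$ has type $\nn/d$.
\end{proof}

For a component $Z$ of $X$ let $Z'$ be its normalisation in the splitting field
of $h$. It is finite over the affine space with coordinates $x_0,\dots,x_g,c$. A
\emph{cusp} of $Z$ is an irreducible component $D$ of $\{c=0\}\subset Z'$. Its
function field $k(D)$ is finite over $k(x_0,\dots,x_g)$, and the completed local
ring $\cO_D$ of $Z'$ along $D$ carries a degeneration. Up to the numbering of
the roots, every type of $Z$ is the type of a cusp.

\begin{corollary}\label{generic}
The generic curve of each component of $X$ is smooth, and it is ordinary if
$p>0$. In particular the irreducible components of $X_g^n$ correspond to those
of $\cH_g^n\otimes k$.
\end{corollary}
\begin{proof}
Smoothness is Proposition \ref{criterion}(ii) applied to a cusp. The curve
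specialises to a nodal union of two lines, which is ordinary.
\end{proof}

A component is \emph{primitive} if its generic curve is. As the dimension of a
component does not depend on $n$, the components of $X_g^n$ are exactly the
images under $f\mapsto f^{n/m}$ of the primitive components of the $X_g^m$ with
$m\mid n$.

\section{Infinitesimal calculations}

\begin{proposition}\label{smooth}
$\cA_g^n$ is smooth over $\Z[1/2]$.
\end{proposition}
\begin{proof}
By Proposition \ref{finite} it is enough to show, for $p\ne2$, that the tangent
space of $V_k$ at a primitive Abel curve has dimension $\le g+2$. We use
$(P,\beta,R,c)$ as coordinates, so that $P^2-R\beta^2=4c$ and $P$ is prime to
$R\beta$. Put $G=\gcd(R,\beta)$.

We have $P'\ne0$. Otherwise $P=f+c/f$ would give $df=0$, so that $p>0$, $f$
would be a $p$-th power and the curve would not be primitive. From
$2PP'=\beta(R'\beta+2R\beta')$ we see that $G\beta$ divides $P'$, and therefore
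$\deg G\le g$.

A tangent vector is determined by $\dot R$, $P_1=\dot P-\dot cP/2c$ and
$\beta_1=\dot\beta-\dot c\beta/2c$. These satisfy
\[
2PP_1=\beta(\dot R\beta+2R\beta_1).
\]
So $P_1$ is a multiple of $G\beta$ of degree $\le n$, which leaves $g+2-\deg G$
dimensions. If $P_1=0$ then $\dot R$ determines $\beta_1$ and is a multiple of
$R/G$ of degree $\le 2g+1$, which leaves $\deg G$ dimensions.
\end{proof}

Multiplication by an integer invertible in $k$ is \'etale on the Jacobian. Hence
$\cH_g^m\otimes k$ is open and closed in $\cH_g^n\otimes k$ when $n/m$ is such
an integer. The factor $p$ behaves differently.

\begin{proposition}\label{frobenius}
Let $p>0$ and let $z\in B(k)$ be a smooth curve with $m\delta=0$. Let $I_m$ and
$I_{pm}$ be the ideals of $m\delta=0$ and $pm\delta=0$ in the local ring of
$B_k$ at $z$.

(i) If $z$ is ordinary, $I_{pm}$ is generated by the $p$-th powers of the
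elements of $I_m$.

(ii) If $z$ is not ordinary, some component of $\cH_g^{pm}\otimes k$ through $z$
is not contained in $\cH_g^m$.
\end{proposition}
\begin{proof}
Pulling back local equations for the zero section of the Jacobian by $m\delta$,
we get generators $\phi_1,\dots,\phi_g$ of $I_m$. Multiplication by $p$ is the
Frobenius map followed by the Verschiebung. So $I_{pm}$ is generated by $g$
elements $\sum_jH_{ij}\phi_j^p$, where $H$ reduces modulo $I_m$ to the matrix of
the Verschiebung on cotangent spaces. Thus, at a point with $m\delta=0$, the
matrix $H$ is invertible precisely when the curve is ordinary. This gives (i).

By Proposition \ref{finite} both sets of generators are regular sequences.
Suppose that all minimal primes of $I_{pm}$ contain $I_m$. By Corollary
\ref{generic} the ideals $I_{pm}$ and $(\phi_1^p,\dots,\phi_g^p)$ agree at these
primes. They are then equal, since $I_{pm}$ has no embedded primes. As the
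$\phi_j^p$ are a minimal set of generators, $H$ is invertible and $z$ is
ordinary.
\end{proof}

\section{Genus one}

We shall use the following theorem of Igusa (\cite{Ig68}; see also
\cite[Ch.~10 and \S12.6]{KM85}): \emph{for every $k$ and every $M\geq 2$, the
moduli stack over $k$ of elliptic curves with a point that has order exactly $M$
in each fibre is irreducible.} If $p\mid M$ this is the irreducibility of the
ordinary part of an Igusa curve with a $\Gamma_1$-structure prime to $p$.

\begin{proposition}\label{genus one}
For $M\ge2$ the variety $X_1^M$ has exactly one primitive component. If $0<j<M$
and $\gcd(j,M)$ is invertible in $k$, then $(j,M-j)$ is one of its types.
\end{proposition}
\begin{proof}
In genus $1$ the double cover is given by $|\infty_1+\infty_2|$, so $\cA_1^M$ is
the stack of Igusa's theorem.

Let $e=\gcd(j,M)$ and let $\zeta\in k$ be a primitive $e$-th root of unity. Take
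$h=x(x-1)$ over $k[[r_0,r_1]]=k[[t_0,t_1]]$ and put
$c_i'=c_i(j/e,(M-j)/e)$. The curve $c_0'=\zeta c_1'$ contains neither axis. By
Proposition \ref{criterion}(i), the normalisation of any of its branches carries
a degeneration of type $(j,M-j)$. If $(M/d)\delta=0$ on its generic fibre, parts
(iii) and (ii) of that proposition give $d\mid e$ and $\zeta^{e/d}=1$, so that
$d=1$. The degeneration therefore lies on the primitive component.
\end{proof}

\section{Collision of two nodes}

Let $D$ be a cusp of type $\nn$ of a component $Z$. Choose two indices, say $0$
and $1$, and put $m=n_0+n_1$ and $e=\gcd(n_0,n_1)$. Since $c_0=c_1$, it follows
from \eqref{leading} that
\[
t_0^{n_0/e}\,t_1^{-n_1/e}\,(x_1-x_0)^{2(n_1-n_0)/e}
\]
is a unit of $\cO_D$, and that its residue $\theta=\theta_{01}\in k(D)$
satisfies
\begin{equation}\label{theta}
\theta^e=\prod_{l\ge2}\Bigl(\frac{x_1-x_l}{x_0-x_l}\Bigr)^{2n_l}.
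\end{equation}
A \emph{collision} of $x_0$ and $x_1$ is a valuation $w$ of $k(D)$ that extends
the $(x_1-x_0)$-adic valuation of $k(x_0,\dots,x_g)$. The residue $\theta(w)$ of
$\theta$ at $w$ is an $e$-th root of unity.

\begin{theorem}\label{collision}
(i) For every collision $w$ there is a divisor $d$ of $e$ with
$\theta(w)^{e/d}=1$ such that, with $M=m/d$,
\[
(dj,\ d(M-j),\ n_2,\dots,n_g)
\]
is a type of $Z$ whenever $0<j<M$ and $\gcd(j,M)$ is invertible in $k$.

(ii) If $p>2$ and $p\nmid m$, then $Z$ contains a smooth non-ordinary curve.
\end{theorem}
\begin{proof}
\emph{Step 1: a local model.} The centre of $w$ on $Z'$ has codimension $2$. Its
completed local ring $\Lambda$ is a normal domain, and it maps to the completion
$W$ of the valuation ring of $w$. Over $\Lambda$ we have $r\equiv\alpha\equiv0$
and $\beta h\equiv(x-x_0)^m\prod_{l\ge2}(x-x_l)^{n_l}$.

Apply Lemma \ref{prep}(i) at $x_0$, with $I$ generated by the coefficients of
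$r$, to get a generator $u$. After replacing $\Lambda$ and $W$ by their
normalisations in finite extensions we may write
$u+\bar u=(x-\xi_0)(x-\xi_1)$. Write also $f=\alpha^*+\beta^*u$ with
$\alpha^*,\beta^*\in\Lambda[[x-\xi_0]]$. Any prime containing $c$ contains $I$,
and so modulo such a prime
\begin{equation}\label{modc}
\{\xi_0,\xi_1\}=\{x_0,x_1\},\qquad u\bar u=\alpha^*=0,\qquad
\beta^*\cdot(u+\bar u)=\beta h.
\end{equation}
We number the $\xi_i$ so that $\xi_i=x_i$ in $W$, and put $\lambda=\xi_1-\xi_0$.
By \eqref{modc}, $(\lambda,c)$ is a system of parameters of $\Lambda$ and the
coefficient $b$ of $(x-\xi_0)^{m-2}$ in $\beta^*$ is a unit.

\emph{Step 2: rescaling.} Let $\nu$ be an indeterminate. We substitute
$x=\xi_0+\nu\tilde x$ and put $\tilde y=u/\nu^2$, $\tilde\lambda=\lambda/\nu$
and
\[
\tilde h=\tilde x(\tilde x-\tilde\lambda),\quad
\tilde r=\frac{u\bar u}{\nu^4},\quad
\tilde\alpha=\frac{\alpha^*}{b\nu^m},\quad
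\tilde\beta=\frac{\beta^*}{b\nu^{m-2}},\quad
\tilde c=\frac{c}{b^2\nu^{2m}}.
\]
These series in $\tilde x$ satisfy \eqref{pell}. All but finitely many of their
coefficients lie in $\Lambda[\nu]$, and the coefficients tend $\nu$-adically to
$0$. Let $T\subseteq\Lambda[\nu,\nu^{-1}]$ be the normalisation of the
$\Lambda[\nu]$-algebra generated by all the coefficients, and let $E$ be the
reduced subscheme $\nu=0$ of $\operatorname{Spec}T$. As $\lambda$ and $c$ vanish
on $E$, it is of finite type over the residue field $K$ of $\Lambda$. By the
dimension formula $T$ has dimension $3$ at each closed point of $E$, so $E$ has
pure dimension $2$.

On $E$ the series $\tilde\beta$ is a monic polynomial of degree $m-2$, and
$\tilde\alpha$ is a polynomial of degree $<m$. From
$\tilde\alpha(\tilde\alpha+\tilde\beta\tilde h)=\tilde c-\tilde\beta^2\tilde r$
we get $\deg\tilde\alpha\le m-3$. So $E$ maps to the space of solutions of genus
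$1$ and degree $m$ over $K$, and this map is finite by the definition of $T$. At
a point of $E$ with $\tilde c=0$ we may apply Lemma \ref{limit} to a DVR
dominating the local ring of $T$. It shows that the image of the point lies in
some $\Delta_{(j,m-j)}$. Since also $\tilde h(0)=0$, these points form a set of
dimension $\le1$. Hence $\tilde c$ vanishes on no component of $E$, and $E$ maps
into $X_1^m\otimes K$. Combining this with the translations of $\tilde x$ we get
a map
\[
\A^1\times E\longrightarrow X_1^m\otimes K,
\]
which is still finite because the amount of translation is a root of the
translated $\tilde h$. Both sides have pure dimension $3$. Thus \emph{the
translates of each component of $E$ sweep out a whole component of $X_1^m$.}

\emph{Step 3: the choice of $d$.} The substitution $\nu\mapsto\lambda$ extends
$\Lambda\to W$ to a homomorphism $T\to W$. Indeed, by \eqref{modc} it takes
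$\tilde\lambda$ to $1$, it takes $\tilde r$, $\tilde\alpha$ and $\tilde c$ to
$0$, and it takes $\tilde\beta\tilde h$ to
\begin{equation}\label{rescaled}
\tilde x^{n_0}(\tilde x-\tilde\lambda)^{n_1}\,
b^{-1}\prod_{l\ge2}(\xi_0+\nu\tilde x-x_l)^{n_l}.
\end{equation}
The closed point of $W$ gives a point $z\in E$ whose image has type $(n_0,n_1)$.
Choose a component $E_1$ of $E$ through $z$. By Proposition \ref{genus one}, it
sweeps out the image under $f\mapsto f^d$ of the primitive component of $X_1^M$,
for some factorisation $m=dM$.

\emph{Step 4: the value $\theta(w)$.} The completed local ring $\hat T$ of $T$
at $z$ is a normal domain. Let $\tilde u_i$ and $\tilde t_i$, $i=0,1$, be the
generators and parameters of the nodes of $(\tilde h,\tilde r)$ over $\hat T$.
Lemma \ref{node}(ii), applied to all DVRs dominating $\hat T$, shows that
$\tilde c/\tilde t_i^{\,n_i}$ is a unit. By normality so is
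\[
\tilde\theta=\tilde t_0^{\,n_0/e}\,\tilde t_1^{\,-n_1/e}\,
\tilde\lambda^{2(n_1-n_0)/e}.
\]
Localise $\hat T$ at the kernel of $\hat T\to W$ and complete. The result is a
domain in which $\nu$ is invertible, and it receives a local homomorphism from
$\cO_D$. Over it $\nu\tilde u_i$ is a generator of $A_i$ of the kind considered
in Lemma \ref{prep}(ii), and so $t_i=\nu^2\tilde t_i$. The powers of $\nu$ in
$\tilde\theta$ cancel. Therefore $\tilde\theta$ maps to $\theta$ in $W$, and
$\tilde\theta(z)=\theta(w)$.

On the other hand, a complete DVR dominating the local ring of $E_1$ at $z$
receives a local homomorphism from $\hat T$ and carries a degeneration of genus
$1$ and type $(n_0,n_1)$ with $M\delta=0$. By Proposition \ref{criterion}, $d$
divides $e$ and $c_0=c_1$ for the type $(n_0/d,n_1/d)$. By \eqref{leading} this
gives $\tilde\theta(z)^{e/d}=1$.

\emph{Step 5: the new types.} Let $j$ be as in the theorem. By Proposition
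\ref{genus one}, $E_1$ has a point $z'$ with $\tilde c=0$ and
$\tilde\lambda\ne0$ whose type is $(dj,d(M-j))$, up to order. Take a component
of the divisor $\tilde c=0$ of $\operatorname{Spec}T$ through $z'$. It is not
contained in $E$, so at its generic point $\lambda=\nu\tilde\lambda\ne0$ and
$c=0$. The image of this point in $Z$ has distinct $x_i$, and hence it
determines a type $\nn'$ of $Z$. On the chosen component we have
$\beta h=\prod_i(x-x_i)^{n_i'}$, and $\tilde\beta\tilde h$ is given by
\eqref{rescaled} with $\nn'$ in place of $\nn$, up to the order of $n_0'$ and
$n_1'$. Specialising both identities to $z'$ gives $n'_l=n_l$ for $l\ge2$ and
$\{n_0',n_1'\}=\{dj,d(M-j)\}$. This proves (i).

\emph{Step 6: non-ordinary curves.} Under the assumptions of (ii) a
supersingular elliptic curve has a point of order $M$. So $E_1$ has a point $z'$
with $\tilde c\ne0$ at which the curve $(\tilde h,\tilde r)$ is smooth and
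supersingular. Over $\Lambda$ we have $R=R_0R_1$, where
$R_0=(u-\bar u)^2=\nu^4(\tilde h^2-4\tilde r)$ and
$R_1\equiv\prod_{l\ge2}(x-x_l)^2$. Blow up the ideal $(x-\xi_0,\nu)$ in the
projective line over the local ring of $T$ at $z'$. Extract the square root of
$R/\nu^4$ on the chart with coordinate $\tilde x$, and of $R/(x-\xi_0)^4$ on the
other chart. This gives a proper flat family of nodal curves that agrees with
$C$ where $\nu\ne0$. A geometric fibre over $E$ consists of the curve
$(\tilde h,\tilde r)$ and two lines.

The determinant of the Frobenius map on $H^1(\cO)$ thus vanishes at $z'$. By
Corollary \ref{generic} it vanishes on no component of $E$. So it vanishes at a
generisation of $z'$ with $\nu\ne0$, and hence with $c\ne0$. There $C$ is
smooth: $R_0$ is square free, and the nodes at the $x_l$ with $l\ge2$ have
non-zero parameters by Lemma \ref{node}(ii).
\end{proof}

\section{Irreducible components}

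For $a\in\Sigma(g,n)$ we put
\[
\nn(a)=\begin{cases}
(n-g,1,\dots,1)&\text{if }a=g+1,\\[2pt]
(n-2g+a,\underbrace{2,\dots,2}_{g-a},\underbrace{1,\dots,1}_{a})&\text{if }a\le g.
\end{cases}
\]
In both cases $a$ is the number of odd entries. A cusp is \emph{standard} if its
type is one of the $\nn(a)$ and the elements $\sigma_i$ belonging to the even
$n_i$ are all equal.

\begin{proposition}\label{standard}
Every primitive component $Z$ has a standard cusp.
\end{proposition}
\begin{proof}
Write the types of $Z$ in decreasing order, and take a cusp $D$ whose type $\nn$
is the largest in the lexicographic order. Let $i<j$ and let $w$ be a collision
of $x_i$ and $x_j$. By Theorem \ref{collision} we may replace $(n_i,n_j)$ by
$(n_i+n_j-d,d)$, and this would give a larger type if $d<n_j$. Hence $d=n_j$,
that is,
\begin{equation}\label{extremal}
n_j\mid n_i\quad\text{and}\quad\theta_{ij}(w)=1\qquad
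\text{for all $i<j$ and all collisions $w$.}
\end{equation}

We first show that $n_g=1$. Put $d=n_g$ and $c_i'=c_i(\nn/d)$. As $(c_i')^d=c$,
the quotient $c_i'/c_g'$ is a root of unity and so lies in $k$. By
\eqref{leading} it equals
\[
\theta_{ig}\prod_{l\ne i,g}\Bigl(\frac{x_i-x_l}{x_g-x_l}\Bigr)^{2n_l/d}
\]
for $i<g$. Evaluating at a collision of $x_i$ and $x_g$ we find that it is $1$.
By Proposition \ref{criterion}(i) there is then a solution of degree $n/d$ on
the generic curve, and so $d=1$.

Next we show that $n_1\le2$. Suppose that $n_1\ge3$, so that $g\ge2$. If $p\ne2$
or $n_0$ is even, Theorem \ref{collision} allows us to replace
$(n_0,n_g)=(n_0,1)$ by $(n_0-1,2)$. Now $n_0-1$ is prime to $n_1$ by
\eqref{extremal}, so we may go on to replace $(n_0-1,n_1)$ by $(n_0+n_1-2,1)$.
This contradicts the maximality of $n_0$. If $p=2$ and $n_0$ is odd, then $n_1$
is odd. The right hand side of \eqref{theta} has a double zero along $x_1=x_g$,
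so it is not an $n_1$-th power in $k(x_0,\dots,x_g)$. The minimal polynomial of
$\theta_{01}$ over that field therefore has degree $>1$. Its reduction along
$x_0=x_1$ divides the separable polynomial $Y^{n_1}-1$, and each root of the
reduction is the value of $\theta_{01}$ at some collision. This contradicts
\eqref{extremal}.

If some $n_j$ with $j\geq1$ equals $2$, then $n_0$ is even by \eqref{extremal}.
Thus $\nn$ is one of the $\nn(a)$. Finally, for such a $j$ the quotient
$\sigma_0/\sigma_j$ is $\pm1$. By \eqref{leading} it equals
$\theta_{0j}\prod_{l\ne0,j}((x_0-x_l)/(x_j-x_l))^{n_l}$, which has the value $1$
at a collision of $x_0$ and $x_j$.
\end{proof}

\begin{definition}
Consider a primitive Abel curve over an algebraically closed field. If $p\ne2$,
the $2g+2$ ramification points of $C\to L$ fall into two classes according as
$f=\sqrt c$ or $f=-\sqrt c$, and the \emph{index} of the curve is the size of
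the smaller class. If $p=2$, the index is the number of roots of $P$ of odd
multiplicity. The index of a primitive component is that of its geometric
generic point.
\end{definition}

For $p\ne2$ this is the invariant of \cite{BG23}. It is then locally constant,
because the ramification locus is \'etale over the base.

\begin{theorem}\label{irreducible}
Let $k$ be an algebraically closed field of any characteristic $p$.

(i) The index is a bijection from the set of irreducible components of
$\cA_g^n\otimes k$ onto $\Sigma(g,n)$.

(ii) The irreducible components of $\cH_g^n\otimes k$ are the $Z(m,a)$ with
$m\mid n$ and $a\in\Sigma(g,m)$, where $Z(m,a)$ is the closure of the component
of $\cA_g^m\otimes k$ of index $a$. They all have dimension $g$.

(iii) Let $p>0$ and let $p^v$ be the largest power of $p$ dividing $n/m$. The
multiplicity of $Z(m,a)$ in $\cH_g^n\otimes k$ is $p^{gv}$ if $p$ is odd and
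$2^{gv+\max(g-a,0)}$ if $p=2$.
\end{theorem}
\begin{proof}
Fix $a\in\Sigma(g,n)$ and put $\nn=\nn(a)$. Let
$\Omega=k(x_0,\dots,x_g)[[r_0,\dots,r_g]]$, and let $\mathfrak a\subset\Omega$
be generated by the $g$ elements
\[
c_i-c_0\quad(i\ge1,\ n_i=1),\qquad\sigma_i-\sigma_0\quad(i\ge1,\ n_i=2).
\]
Modulo $t_0$ they are unit multiples of $t_1,\dots,t_g$. So together with $t_0$
they form a regular system of parameters, and $\Omega/\mathfrak a$ is a DVR with
uniformiser $t_0$. By Proposition \ref{criterion}(i) it carries a degeneration
of type $\nn$. Its closed point maps to the generic point of $\Delta_\nn$, and
so its generic point maps to the generic point of a component $Z_a$ of $X$. This
component is primitive by Proposition \ref{criterion}(iii), since $n_g=1$.

If $D$ is a standard cusp of type $\nn$ of a component $Z$, the natural map
$\Omega\to\cO_D$ kills $\mathfrak a$ but not $t_0$. Its kernel is therefore
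$\mathfrak a$. As $(h,r)$ determines $f$, we get $Z=Z_a$. By Proposition
\ref{standard} every primitive component is one of the $Z_a$.

It remains for (i) to see that $Z_a$ has index $a$. If $p\ne2$, the ramification
points near the $i$-th node are $u_i=\bar u_i=\pm\sqrt{t_i}$. At them
$\epsilon_i=\bar\epsilon_i$, whence $\epsilon_i=s_i$ and
$f=(\pm\sqrt{t_i})^{n_i}s_i$. So an odd $n_i$ contributes one point to each
class, and an even $n_i$ contributes two points to the class $f=\sigma_0$. The
classes have $a$ and $2g+2-a$ elements. If $p=2$ we have $P=\beta h$, and the
function field of $C$ is generated by $Y=(f+\sqrt c)/P$, which satisfies
\begin{equation}\label{AS}
Y^2+Y=\sqrt c/P.
\end{equation}
A root of $P$ of odd multiplicity is thus a branch point, and so one of the
$x_i$. Since $P\equiv\prod_i(x-x_i)^{n_i}$, these roots are exactly the $x_i$
with $n_i$ odd. This proves (i), and (ii) follows from it by the remark after
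Corollary \ref{generic}.

Raising the members of a regular sequence of length $g$ to the $p$-th power
multiplies the colength by $p^g$. So Proposition \ref{frobenius}(i) and
Corollary \ref{generic} reduce (iii) to the case $m=n$. For odd $p$ that case is
Proposition \ref{smooth}.

Let $p=2$. Let $\Omega'$ be the completed local ring of
$\Z[x_0,\dots,x_g,r_0,\dots,r_g]$ at the prime $(2,r_0,\dots,r_g)$, and put
$\mathcal S=\Omega'/(c_1-c_0,\dots,c_g-c_0)$. Let $\bar V$ be the schematic
closure of $V$ in $\A^{2n+1}_\Z$. We pass to the cover of $\bar V$ on which the
roots of $h$ are numbered, which is \'etale where they are distinct. Let
$\mathcal R$ be its completed local ring at the generic point of $\Delta_\nn$
over $\F_2$. We claim that $\mathcal R=\mathcal S$.

The $c_i$ form a regular sequence, so $c_0$ is not a zero divisor in
$\mathcal S$. The solution of Proposition \ref{criterion}(i) is therefore a
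point of $\bar V$, and we get a map $\mathcal R\to\mathcal S$ of
$\Omega'$-algebras. Conversely $V$ is reduced, being a flat local complete
intersection which is generically smooth in characteristic $0$. So $\mathcal R$
is reduced and $c$ is not a zero divisor in it. Hence $\mathcal R$ embeds in a
product of complete DVRs carrying degenerations of type $\nn$. By Proposition
\ref{criterion}(ii) the map $\Omega'\to\mathcal R$ factors through $\mathcal S$,
and its image contains $c$ and the coefficients of $\alpha$ and $\beta$. So
$\mathcal S\to\mathcal R$ is surjective, and the claim follows.

Modulo $2$ we have $c_i-c_0=(\sigma_i-\sigma_0)^2$ when $i\geq1$ and $n_i=2$.
Thus $\mathcal S/2\mathcal S$ is defined by the generators of $\mathfrak a$,
taken over $\F_2$, with $\max(g-a,0)$ of them squared. Its length at
$\mathfrak a$ is $2^{\max(g-a,0)}$. As $\F_2$ is perfect, this is also the
multiplicity over $k$.
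\end{proof}

\begin{corollary}\label{integral}
(i) Over $\Z[1/2]$ the stack $\cA_g^n$ is the disjoint union of smooth stacks,
one for each $a\in\Sigma(g,n)$, all of whose geometric fibres are irreducible of
dimension $g$.

(ii) For an odd prime power $q$, the number of monic square free $R\in\F_q[x]$
of degree $2g+2$ for which the fundamental unit of $\F_q[x,\sqrt R]$ has degree
$n$ is
\[
|\Sigma(g,n)|\,q^{g+2}+O(q^{g+3/2}),
\]
with a constant depending only on $g$ and $n$.
\end{corollary}
\begin{proof}
The index is locally constant over $\Z[1/2]$, so (i) follows from the theorem
and Proposition \ref{smooth}. For (ii) apply the Lang--Weil estimate to the
corresponding parts of $V^{sm}$.
\end{proof}

\begin{remark}
The prime $2$ has to be inverted in (i). For instance $\cA_2^5\otimes\F_2$ has a
component of multiplicity $2$.
\end{remark}

\section{Connected components}

We have to decide which of the $Z(m,a)$ are joined to each other. Characteristic
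$2$ needs a separate argument.

\begin{lemma}\label{two}
Let $p=2$ and $a\in\Sigma(g,n)$. If $a\le g$, then $Z(n,a)$ contains a
non-ordinary point of $\cA_g^n$. If $a\le g-1$, there is such a point that also
lies on $Z(n,a+2)$.
\end{lemma}
\begin{proof}
For $S\subseteq\{0,\dots,g\}$ put $h_S=\prod_{l\in S}(x-x_l)$. By \eqref{AS} and
$P=\beta h$, there is a set $S$ with $a$ elements such that $P=h_SQ^2$, with $Q$
divisible by $h/h_S$, at the geometric generic point of $Z_a'$. The same then
holds at every geometric point. Choose $i\notin S$ and $j\ne i$, with
$j\notin S$ if $a\le g-1$. Let $z$ be the geometric generic point of a component
of the divisor $x_i=x_j$ in $Z_a'$.

That component maps onto the hyperplane $x_i=x_j$ of $\A^{g+2}$. So at $z$ we
have $c\ne0$, and the $x_l$ with $l\ne j$ are algebraically independent. In
particular $h_S'(x_i)\ne0$. Specialising to $c=0$ and using Lemma
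\ref{node}(ii), we see that $C$ is smooth over the $x_l$ with $l\ne i,j$.

At $x_i$ the polynomial $h_SQ$ vanishes to some order $\mu\ge2$. The function
$1/P=h_S/(h_SQ)^2$ has a pole of order at most $2\mu$, and its derivative has a
pole of order exactly $2\mu$. So the coefficient of $(x-x_i)^{1-2\mu}$ in $1/P$
is non-zero. Removing the poles of even order from \eqref{AS} only introduces
terms with poles of order $\le\mu<2\mu-1$. By Artin--Schreier theory the
discriminant of the normalisation of $C$ therefore has order $2\mu\ge4$ at
$x_i$. The discriminant $h^2$ of $C$ itself has order $4$, so $C$ is smooth. It
has $g$ branch points, and hence $2$-rank $g-1$ by the Deuring--Shafarevich
formula. The odd part of the order of $\delta$ is locally constant, and $f$ is
not a square since $P$ is not. So $z$ is primitive.

Now let $a\le g-1$. Let $\tilde B$ be the variety of smooth curves in $B_k$ with
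the roots of $h$ numbered and with points $W_l\in C$ given above the $x_l$. It
is irreducible of dimension $2g+2$ and finite over the locus of smooth curves.
For a set $S'$ with $|S'|\equiv n\bmod2$, let $H(S')\subseteq\tilde B$ be the
locus where
\[
\sum_{l\in S'}W_l\ \sim\ \frac{|S'|+n}2\,\infty_1+\frac{|S'|-n}2\,\infty_2.
\]
It is given locally by $g$ equations. Since $2W_l\sim\infty_1+\infty_2$, we have
$n\delta=0$ on it. Each of its components thus maps onto a component of
$V^{sm}_k$. A point with $P=h_{S'}Q^2$ lies on $H(S')$, as one sees from the
divisor of $(f+\sqrt c)/Q$, whose square is $h_{S'}f$. If the $x_l$ are distinct
it lies on no other $H(S'')$. Otherwise a non-empty sum of distinct $W_l$ would
belong to $|N(\infty_1+\infty_2)|$ for some $N\le g$, whereas all members of
that system are pulled back from $\mathbb P^1$. Hence a primitive component that
comes from $H(S')$ has index $|S'|$.

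Our point $z$ lies on $H(S)$ and has $W_i+W_j=2W_i\sim\infty_1+\infty_2$. So it
lies on $H(S\cup\{i,j\})$, and therefore on $Z(n,a+2)$.
\end{proof}

For $p>0$ we call $m$ \emph{exceptional} if $g=1$ and $m$ is a power of $p$, or
if $p=2$ and $m=g+1$. For $p\ne2$ we also consider the stack $\cH_g^{s,n}$ of
split Abel curves of \cite{Ek02}. In our terms it is the \'etale double cover of
$\cH_g^n$ given by a square root of $c$.

\begin{theorem}\label{connected}
Let $k$ be an algebraically closed field of any characteristic $p$.

(i) Two distinct components $Z(m,a)$ and $Z(m',a')$ lie in the same connected
component of $\cH_g^n\otimes k$ if and only if
\begin{itemize}
\item $p>0$ and $m/m'\in p^{\Z}$,
\item neither $m$ nor $m'$ is exceptional, and
\item $a=a'$ or $p=2$.
\end{itemize}

(ii) If $p=2$ then $\cA_g^n\otimes k$ is connected.

(iii) Let $p\ne2$. If $a=g+1$ and $n/m$ is odd, the inverse image of $Z(m,a)$ in
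$\cH_g^{s,n}\otimes k$ is irreducible. Otherwise the double cover is trivial
over the connected component containing $Z(m,a)$.
\end{theorem}
\begin{proof}
Part (ii) follows from Lemma \ref{two}, as $\Sigma(g,n)$ is an arithmetic
progression with difference $2$.

We show that the conditions in (i) are necessary. The part $m_0$ of the order of
$\delta$ that is prime to $p$ (the whole order if $p=0$) is locally constant. If
$p\ne2$, then on a connected component there is a solution $f_1$ whose degree is
$m_0$ times the $p$-part of $n$. At each point it is an odd power of the
solution of least degree, and so it divides the ramification points into the
same two classes. Hence the index of the solution of least degree is locally
constant too.

If $m$ is exceptional, every curve of $\cH_g^m\otimes k$ is ordinary. For $g=1$
it has a non-zero point of $p$-power order. For $p=2$ and $m=g+1$ it is given by
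$y^2+hy+c=0$, which is smooth only if $h$ is square free, and then there are
$g+1$ branch points. By Proposition \ref{frobenius}(i) the order of $\delta$ is
locally constant near an ordinary point. As $\Sigma(g,m)$ has a single element,
$Z(m,a)$ is a connected component by itself.

For sufficiency, let $z$ be a non-ordinary curve on which $\delta$ has order
exactly $m_1$. Applying Proposition \ref{frobenius}(ii) to $p^{j-1}m_1$, we see
that for every $j\ge1$ some component with generic order $p^jm_1$ passes through
$z$. If $p$ is odd, it has the same index as $z$. It remains to find suitable
points $z$.

Let $p$ be odd, and let $m_1$ be the least number of the form $p^jm_0$ with
$a\in\Sigma(g,m_1)$. By Theorem \ref{irreducible}(i) and the constancy of the
index, $\delta$ has order exactly $m_1$ at every point of $Z(m_1,a)$. The type
of a standard cusp of this component has two entries whose sum is prime to $p$.
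For $g=1$ this holds because $m_0>1$, so that $m_1=m_0$. For $g\ge2$ it holds
because $(n_0+n_g)+(n_1+n_g)-(n_0+n_1)=2$. So Theorem \ref{collision}(ii) gives
a non-ordinary point of $Z(m_1,a)$, and all the $Z(p^jm_1,a)$ pass through it.

Let $p=2$, and let $m_1\ge g+1$ be the least non-exceptional number of the form
$2^jm_0$. Then $\Sigma(g,m_1)$ has an element $\le g$: for $g=1$ because $m_1$
is odd, and for $g\ge2$ because $m_1>g+1$. Lemma \ref{two} gives a non-ordinary
point of $\cA_g^{m_1}$. It lies in the closure of each $\cA_g^{2^jm_1}\otimes k$,
and these are connected by (ii). This proves (i).

For (iii) write $f=f_1^d$ on the connected component, with $f_1$ as above. Here
$d$ has the same parity as $n/m$. If $d$ is even, then $c$ is a square. If
$a\le g$, the value of $f_1^d$ on the larger of the two classes determined by
$f_1$ is a square root of $c$. If $a=g+1$ and $n/m$ is odd, consider the DVR
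$\Omega/\mathfrak a$ attached to $Z(m,a)$ in the proof of Theorem
\ref{irreducible}. In it $c$ has the odd valuation $(m-g)n/m$, so $c$ is not a
square at the generic point.
\end{proof}

\end{document}
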